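\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{strat}{Strategy}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\newcommand{\ev}[1]{\overline{#1}}
\newcommand{\la}[1]{\langle #1\rangle}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\E}{E}

\begin{document}

\title{Totally-Reflective Genera in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge5$ we determine exactly which primes divide the determinant of some totally-reflective, primitive lattice of dimension $n$. No prime larger than $7$ occurs. We also classify the square free, totally-reflective genera of dimension at least $11$, and all totally-reflective, primitive genera of dimension at least $15$. The proofs combine Siegel's formula for the average number of roots with a descent in the dimension. As an application we prove the assumption on which the Kirschmer--Scharlau lists of reflective Lorentzian lattices rest.
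\end{abstract}

\maketitle

\section{Introduction}

A positive definite genus is totally-reflective if each of its lattices has a root system of full rank. By a lemma of Vinberg \cite{vin72}, such genera sit at the cusps of arithmetic hyperbolic reflection groups. Esselmann \cite{ess96} showed that their dimension is at most $20$. His analysis covers the strongly square free lattices of dimension $19$ and $20$, and leaves only the example of Borcherds \cite{bor87}. At the other end, Walhorn treated the square free ternary case (cf.\ \cite{sw92}), and Turkalj \cite{tur15} found all totally-reflective, primitive genera of dimension $3$ and $4$.

We know of no classification in the dimensions between. Kirschmer and Scharlau \cite{ks} have computed the strongly square free, reflective Lorentzian lattices of signature $(m,1)$, $m\ge6$, assuming that no prime larger than $19$ divides the determinant. They announce a proof of this assumption, but we are not aware that one has appeared. Our first result gives the exact set of primes in every dimension.

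\begin{thm}\label{A}
Let $n\ge5$ and let $p$ be a prime. A totally-reflective, primitive lattice of dimension $n$ with determinant divisible by $p$ exists exactly in the following cases:
\[
\begin{array}{c|c|c|c|c}
p&2&3&5&7\\ \hline
n&n\le18,\ n=20&n\le12,\ n=14,\ n=18&n\le9&n\le6
\end{array}
\]
\end{thm}

The assumption of Kirschmer and Scharlau follows, with $7$ in place of $19$ (Theorem \ref{lor}). Our second result carries the classification of \cite{tur15} to high dimensions.

\begin{thm}\label{B}\
\begin{itemize}
\item[(a)] Up to scaling and partial duals, there are exactly $57$ square free, totally-reflective genera of dimension $n\ge11$. They are listed in section $6$.
\item[(b)] There are exactly $26$ totally-reflective, primitive genera of dimension $n\ge15$. Five of them are not square free, namely those of $\sD_{15}$, $\sD_{15}^\#(4)$, $\sD_{17}$, $\sD_{17}^\#(4)$ and $\sD_4\perp\sD_4(2)\perp\sE_8(2)$.
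\end{itemize}
\end{thm}

Many of these genera were known to be totally-reflective through the Lorentzian lattices of \cite{vin272,vk78,bor87,bor00,mcl11}. The main point is that there are no others. We do not obtain the lists for $5\le n\le10$, nor the genera with $11\le n\le14$ that are not square free. For $5\le n\le 10$, Theorem \ref{A} leaves an explicit finite set of square free candidates. No computer enumeration is used.

\begin{strat} We proceed in four steps.
\begin{itemize}
\item[Step 1:] We lower the dimension by passing to orthogonal complements of suitable root systems (section 2).
\item[Step 2:] A prime $p\ge5$ in the determinant of a reflective lattice forces roots of norm divisible by $p$, or components $\sA_{jp-1}$. Siegel's formula, together with a neighbour construction, shows that there are too few of them (section 3).
\item[Step 3:] For $n\ge11$, every square free genus outside the list descends to a genus containing an explicit non reflective lattice (sections 4.1 and 4.2).
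\item[Step 4:] We drop the assumption ``square free'' by showing that the local isometry groups contain whole conjugacy classes of reflections (section 4.3).
\end{itemize}
\end{strat}

\section{Background}

\subsection{Integral lattices}
Outside section 5, lattices are positive definite and integral, and $n$ is the dimension. The \emph{norm} of $x$ is $(x,x)$. We write $L^\#$ for the dual, $L(c)$ for the scaled lattice, $L_p=L\otimes\ZZ_p$ and $\ZZ=\la1$. A lattice is \emph{primitive} if it is not $K(c)$ with $K$ integral and $c>1$. We often omit $\perp$ between named lattices. Glue vectors $[i]$ of root lattices are numbered as in \cite[Ch.~4]{cs99}.

We call $L$ \emph{reduced} if
\[
L_2=U_0\perp U_1(2),\qquad L_p=U\perp U'(p^{e_p})\quad(p\text{ odd}),
\]
with unimodular $U_0,U_1,U,U'$, where $U\ne0$ and $e_p\in\{1,2\}$. It is \emph{square free} if all $e_p$ can be taken to be $1$. Put $k_p=\dim U'$.

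The \emph{shape} of $L$ is $[a,b]$, where $a$ and $b$ are the ranks of the \emph{constituents} $U_0$ and $U_1$. An entry is overlined if its constituent is even, and the zero lattice counts as even. Thus $\ZZ^n$ has shape $[n,\ev0]$ and $\sD_4$ has shape $[\ev2,\ev2]$.

Let $q$ be the product of the Conway--Sloane symbols of the lattices $U'(p^{e_p})$, $p$ odd. It is multiplicative in orthogonal sums. It equals $3^{+1}$ for $\la3$, $\sA_2(2)$, $\sA_5$, $\sE_6$; $3^{-1}$ for $\la6$, $\sA_2$; $5^{+1}$ for $\la5$, $\sA_4$; and $7^{-1}$ for $\sA_6$. Its signature $\operatorname{sig}q\in\ZZ/8\ZZ$ is additive, with $\operatorname{sig}3^{\pm1}=\mp2$ and $\operatorname{sig}5^{-1}=0$.

\begin{lem}\label{inv}\
\begin{itemize}
\item[(a)] The genus of a reduced lattice is determined by the shape and $q$. We denote it by $[a,b;q]$.
\item[(b)] If all $k_p<n$, the genus exists whenever both constituents are odd, or one is odd of rank at least $3$.
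\item[(c)] For an even lattice, $n-\operatorname{sig}q$ is $0$ mod $8$ if $b=0$, is $\pm1$ mod $8$ if $b=1$, is $0$ or $\pm2$ mod $8$ for the shape $[\ev a,2]$, and is $0$ mod $4$ for the shape $[\ev a,\ev b]$.
\end{itemize}
\end{lem}
\begin{proof}
The lattice $L_2$ is determined by its shape and its $\QQ_2$-space \cite[Ch.~15, \S7]{cs99}, and the product formula determines this space from the other places. For the shapes in (b), every $\QQ_2$-space whose determinant has valuation $b$ mod $2$ contains a lattice of that shape, so Hasse's existence theorem applies. Part (c) is Milgram's formula.
\end{proof}

For $p\mid2\det L$, the \emph{partial dual} is $\D_p(L)=(L^\#\cap p^{-e_p}L)(p^{e_p})$, with $e_2=1$. For odd $p$ it replaces $k_p$ by $n-k_p$ and keeps the shape. The operator $\D_2$ exchanges the two entries of the shape, and exchanges $3^{+1}$ with $3^{-1}$. \emph{Unless stated otherwise, we dualize after every step so that $k_p\le n/2$ for all odd $p$.} The \emph{Watson transformation} $\E_p(L)=L+(p^{-1}L\cap pL^\#)$ replaces each Jordan scale $p^i$, $i\ge2$, by $p^{i-2}$.

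\subsection{Reflective lattices and descent}
A primitive vector $r\in L$ is a \emph{root} if the reflection $s_r$ preserves $L$. This means that $(r,r)\in\{s,2s\}$, where $(r,L)=s\ZZ$. The lattice is \emph{reflective} if its roots span $L\otimes\QQ$, and \emph{totally-reflective} if every lattice in its genus is reflective. A genus that is not totally-reflective is called \emph{excluded}.

A genus is an orbit of the adelic orthogonal group. This has two consequences which we use throughout.
\begin{itemize}
\item If $L$ is totally-reflective and $O(L_p)\subseteq O(M_p)$ for all $p$, then $M$ is totally-reflective. This applies to $\D_p(L)$, to $\E_p(L)$ (cf.\ \cite[\S4]{tur15}) and to the even sublattice of $L$.
\item Let $J\subseteq L$. Every lattice in the genus of $L\cap J^\perp$ has the form $gL\cap J^\perp$, with $g$ an adelic isometry fixing $J$ pointwise. The same holds for the orthogonal projection of $L$ to $J^\perp$.
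\end{itemize}
The next lemma is the spherical form of an argument of Borcherds \cite{bor87}; see also \cite{all06}.

\begin{lem}\label{face}
Let $L$ be reflective and let $J$ be a system of roots of type $\sB_2$, $\sD_4$ or $\sE_6$. Then $L\cap J^\perp$ and the projection of $L$ to $J^\perp$ are reflective.
\end{lem}
\begin{proof}
Extend a simple system $\Delta_0$ of the roots in $\QQ J$ to a simple system $\Delta$ of $L$. Let $\alpha\in\Delta\setminus\Delta_0$. Either $\alpha\perp J$, or $\Delta_0\cup\{\alpha\}$ has type $\sB_3,\sC_3,\sB_5,\sC_5,\sD_5$ or $\sE_7$. In each case the longest element of the Weyl group of $\Delta_0\cup\{\alpha\}$ negates $\alpha$ and preserves $\QQ J$. So it preserves both lattices, and acts on $J^\perp$ as the reflection in the projection of $\alpha$. These projections span $J^\perp$.
\end{proof}

\begin{lem}\label{moves}
Orthogonal summands of totally-reflective lattices are totally-reflective. Moreover, for a reduced, totally-reflective genus with $n\ge5$, the following steps keep $q$ and give a totally-reflective genus.
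\begin{itemize}
\item[(S1)] Lower the rank of an odd constituent by one, provided Lemma \ref{inv}(b) applies to the result.
\item[(S2)] If each constituent is even and nonzero, or odd of rank at least $3$: lower the rank of one of them by $2$, keeping its parity, and make the other one odd.
\item[(S3)] If $U_0$ is even, $a\ge8$ and $n\ge9$: replace $a,b$ by $a-6,b+2$, keeping the parities.
\item[(S4)] Replace $[\ev{n-2},2]$ by a suitable one of $[n,\ev0]$ and $[\ev n,\ev0]$.
\end{itemize}
\end{lem}
\begin{proof}
By Eichler's theorem, a reflection permutes the indecomposable summands of a lattice. So its root lies in one summand, or it exchanges two summands of rank one. Hence summands of reflective lattices are reflective. This gives the first claim and (S1).

(S2) Here $L_2$ splits off $T=P\perp P'(2)$ with even unimodular planes $P,P'$. Choose $s\in P'(2)$ of norm $4$, and $r\in T$ of norm $2$ with $(r,s)=2$. They generate a system $\sB_2$ of roots, with root lattice $J\cong\la2^2$. The image of $T$ in $J^\#/J$ is generated by $s/2$. So $T\cap J^\perp$ is an even binary lattice whose determinant has valuation $2$, that is, $B(2)$ with $B$ unimodular. The norms in $T^\#$ are integral and $r/2$ is the projection of a vector of $T^\#$, so $B$ is odd. Since $s/2$ has norm $1$, the projection of $T$ to $J^\perp$ is odd unimodular. At odd $p$, $J$ splits off $U$ because $n-k_p>2$. Therefore some lattice in the genus contains $J$ in this local position, and Lemma \ref{face} applies.

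(S3) Let $A=\sA_2\otimes\ZZ_2$ and let $H$ be the hyperbolic plane. Then $\sD_4\otimes\ZZ_2=A\perp A(2)$ embeds into the summand $A\perp H\perp H$ of $U_0$ with complement $A(-2)$. Since $n-k_p>4$, we conclude as before.

(S4) The $2$-part of $L^\#/L$ has exactly one nonzero class of integral norm. Adjoin it to $L$.
\end{proof}

These steps do not change the odd primes dividing the determinant, nor their $e_p$.

\begin{lem}\label{down}
Let $L$ be reduced and totally-reflective.
\begin{itemize}
\item[(a)] If $n\ge9$, one step lowers the dimension by $1$, $2$ or $4$.
\item[(b)] If $n\ge10$, the steps lead to one of the following:
\begin{itemize}
\item[(i)] dimension $8$, with two odd constituents, or shape $[8,\ev0]$, or (only if $n=10$) shape $[6,\ev2]$;
\item[(ii)] shape $[\ev n,\ev0]$ or $[\ev{n-1},1]$, with the original $n$, and $n\le13$.
\end{itemize}
\end{itemize}
\end{lem}
\begin{proof}
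Assume $a\ge b$. For (a), use (S1) if $U_0$ is odd, (S3) if it is even and $a\ge8$, and (S2) otherwise. For (b), first remove the shape $[\ev{n-2},2]$ by (S4). Then apply (S3) if $U_0$ is even, $b\le1$ and $n\ge14$. Outside (ii), the steps (S2) and (S1) now lead to (i).
\end{proof}

\subsection{Non reflective neighbours}
A vector $y\in M$ is \emph{characteristic} if $(x,y)\equiv(x,x)$ mod $2$ for all $x\in M$. We write $M_y=\{x\in M:(x,y)\in2\ZZ\}$.

\begin{lem}\label{nb}
Let $M=\ZZ^m\perp\ZZ v\perp K$ be square free, where $m\ge3$, $c=(v,v)\ge3$ is odd, and $K$ has no summand $\la c$. Let $y=e_1+\dots+e_m+v+z$ with $z\in K$. Assume that $4\mid(y,y)$ and that all vectors of $y+2M$ have norm larger than $8$. Then $N=M_y+\ZZ\frac y2$ is not reflective. It lies in the genus of $M$, except that $U_0$ becomes even if $y$ is characteristic and $8\mid(y,y)$.
\end{lem}
\begin{proof}
We have $N_p=M_p$ for odd $p$, and $N^\#=(M^\#)_y+\ZZ\frac y2$. Both discriminant groups are represented by $(M^\#)_y/M_y$, so $b$ and the parity of $U_1$ are unchanged. The last claim now follows from Lemma \ref{inv}(a). We show that every root $r$ of $N$ is orthogonal to $v$.

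Suppose $r\perp\ZZ^m$. Then $s_r$ fixes $e_1$, so it preserves $M_y=\{x\in N:(x,e_1)\in\ZZ\}$ and $M=M_y+\ZZ e_1$. By Eichler's theorem it preserves $\pm v$. Since $s_v(y/2)=y/2-v\notin N$, we get $r\perp v$.

Otherwise $r$ lies in the irreducible component containing $\sD_m$, so its norm is $1$, $2$ or $4$. Vectors of $N$ of norm at most $2$ lie in $M$, and are therefore orthogonal to $v$. If $r$ has norm $4$, then $r/2\in N^\#$ has norm $1$. It is not in $(M^\#)_y$, because $e_i$ is not. So its first $m$ coordinates are halves of odd integers. Then $r\in M$, and the $v$-coordinate of $r$ is odd too. This gives $(r,r)\ge m+c>4$, a contradiction.
\end{proof}

\section{Bounds on the prime factors}

\subsection{The average number of roots}
Averages over a genus are taken with the weights $1/|O(L)|$. For $n\ge5$, Siegel's theorem \cite{sie35} says that the average number of vectors of norm $t$ is
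\begin{equation}\label{sie}
c_n\,t^{n/2-1}(\det L)^{-1/2}\prod_p\delta_p(t),\qquad c_n=\frac{\pi^{n/2}}{\Gamma(n/2)},
\end{equation}
where $\delta_p(t)=\lim_j p^{j(1-n)}\#\{x\in L/p^jL:(x,x)\equiv t\bmod p^j\}$. Its use for finding lattices with few short vectors is classical; cf.\ the Conway--Thompson theorem \cite[Ch.~II]{mh73}.

Let $L$ be reduced. Put $\varepsilon_i=1$ if $U_i$ is even and $\varepsilon_i=0$ otherwise, and set
\begin{gather*}
\sigma(L)=(1+\varepsilon_0)2^{a/2-1}+\varepsilon_1+2^{1-n/2}+2^{2-n},\qquad
\gamma_n=c_n\prod_{p\ne2}\bigl(1+p^{-\lfloor n/2\rfloor}\bigr),\\
f_p(k)=p^{-e_pk/2}\bigl(1+p^{-\lfloor(n-k)/2\rfloor}\bigr),\qquad
C=\gamma_n\bigl(\sigma(L)+\sigma(\D_2L)\bigr).
\end{gather*}
The constant $C$ is largest for the shapes $[\ev n,\ev0]$ and $[\ev{n-1},1]$. We have the following upper bounds.
\[
\begin{array}{c|ccccccccc}
n&5&6&7&8&9&10&11&12&13\\ \hline
\gamma_n&16&16.29&17.37&16.48&15.06&12.81&10.41&8.03&5.93\\
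C&107&190&176&318&270&451&352&539&390
\end{array}
\]
For odd $p$, a root is called \emph{$p$-long} if $p$ divides its norm.

\begin{lem}\label{avg}
Let $L$ be reduced with $n\ge5$. Products run over the odd $p\mid\det L$.
\begin{itemize}
\item[(a)] The average number of vectors of norm $2$ is at most $\gamma_n\sigma(L)\prod f_p(k_p)$. Here $k_p\le n/2$ is not required.
\item[(b)] The average number of roots is at most $C\prod g_p$, where $g_p=f_p(k_p)+f_p(n-k_p)<0.87$.
\item[(c)] For odd $p\mid\det L$, the average number of $p$-long roots is at most $Cf_p(n-k_p)$.
\end{itemize}
\end{lem}
\begin{proof}
For odd $p$, counting points on a quadric in $U/pU$ gives $\delta_p(2)\le1+p^{-\lfloor(n-k_p)/2\rfloor}$. At $2$, let $t$ be twice an odd number and put $G(\tau)=\int_{L_2}e^{2\pi i\tau(x,x)}dx$. Then
\[
\delta_2(t)=\sum_{j\ge0}\ \sum_{u\in(\ZZ/2^j\ZZ)^\times}e^{-2\pi itu/2^j}\,G(u/2^j).
\]
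Since $G(u/2^j)$ depends only on $u$ mod $8$, the terms with $j\ge5$ sum to zero. For $j=0,\dots,4$, the Gauss sum $G(u/2^j)$ has absolute value
\[
1,\qquad\varepsilon_0,\qquad\varepsilon_12^{-a/2},\qquad2^{-a-b/2},\qquad2^{-3a/2-b}.
\]
Hence
\begin{equation}\label{two}
2^{n/2-1-b/2}\,\delta_2(t)\le\sigma(L),
\end{equation}
and (a) follows from \eqref{sie}.

Let $r$ be a root. Dualize at the odd primes dividing $(r,r)$, and also at $2$ unless $(r,r)\equiv2$ mod $4$. In the resulting lattice a multiple of $r$ has norm $2$. Summing (a) over all partial duals gives (b) and (c), once we know $g_p<0.87$. Indeed, $g_p\le\frac{10}9 3^{-1/2}+\frac29$ if $k_p=1$, and $g_p\le\frac43(3^{-1}+3^{-3/2})$ otherwise.
\end{proof}

\begin{lem}\label{long}
Let $L$ be reduced and reflective, $p\ge5$ and $n\le2p-2$. Let $\ell$ be the rank of the set of $p$-long roots, and $m$ the number of components $\sA_{p-1}$ whose roots are not $p$-long. Then $k_p\le\ell+m$, and $k_p\le\ell$ if $e_p=2$. If $\ell=0$ and $m=1$, then $L$ has a summand $\sA_{p-1}(c)$ with $p\nmid c$.
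\end{lem}
\begin{proof}
In each component, all roots or none are $p$-long. Let $R$ be the lattice spanned by the roots. The $p$-part of $R^\#/R$ is the sum of $(\ZZ/p\ZZ)^m$ and a group with at most $\ell$ generators, and $L^\#/L$ is a subquotient of $R^\#/R$. This proves the inequalities.

Let $\ell=0$ and $m=1$. The lattice $L$ lies between $R$ and the weight lattice. In their quotient, $\sA_{p-1}$ contributes $\ZZ/p\ZZ$ and the other components a group of order prime to $p$. So $L$ splits accordingly, and by integrality the first summand is the root lattice.
\end{proof}

\begin{prop}\label{p11}
Let $L$ be reduced and totally-reflective, $n\ge5$, and $p\mid\det L$. Then $p\le7$. If $p\ge5$, then $e_p=1$.
\end{prop}
\begin{proof}
Suppose not. By Lemma \ref{down}(a) we may assume $5\le n\le8$. Put $k=k_p$. By Lemma \ref{long}, every lattice in the genus has at least $2k$ $p$-long roots, so $Cf_p(n-k)\ge2k$. Among the cases in question, $f_p(n-k)$ is largest for $p=11$, $e_p=1$. There $Cf_p(n-k)$ is less than $1.8$, $3.3$, $5.7$, $2.7$ for $k=1,2,3,4$. This is a contradiction.
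\end{proof}

\subsection{The primes 7 and 5}

\begin{prop}\label{p7}
If $L$ is square free and totally-reflective with $n\ge7$, then $7\nmid\det L$.
\end{prop}
\begin{proof}
Suppose $k=k_7\ge1$. We may assume $7\le n\le10$. In Lemma \ref{long} we have $m\le1$, and $m=1$ implies $\ell\le n-6$. So every lattice in the genus has at least $2k-2$ $7$-long roots, and at least $2k$ if $k>n-5$. The latter case means $(n,k)=(7,3)$ or $(8,4)$, where $Cf_7(n-k)$ is less than $4.2$ and $6.7$. In all other cases $Cf_7(n-k)$ is less than $1.03$, $1.6$, $2.9$, $2.2$, $3.6$ for $k=1,\dots,5$. Hence $k=1$, and some lattice in the genus has no $7$-long root.

After dualizing we may thus take $L=\sA_6\perp K$. Now $a\ge6$ and all $n-k_p\ge6$. Every lattice in the genus has a $7$-long root or a summand $\sA_6$. Let $\lambda$ and $\mu$ be the weighted proportions of these two kinds, so that $\lambda+\mu\ge1$. Let $d=3^{k_3}5^{k_5}$.

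A $7$-long root splits $L_7$, whose symbol is $7^{-1}$. As $2$ is a square mod $7$ and $3,5$ are not, the root is also $3$-long or $5$-long. So $\lambda=0$ if $d=1$. In general, Lemma \ref{avg}(a) gives
\[
\lambda\le\tfrac12\cdot1.03\cdot\bigl(\tfrac2{27}+\tfrac2{125}\bigr)<0.05.
\]

A summand $\sA_6$ yields $14$ vectors of norm $6$ in the dual at $7$. Apply \eqref{sie} to $\D_7L$ with $t=6$. We have \eqref{two}, $\delta_7\le2$, and $\delta_p\le1+p^{-3}$ for the other $p\ge5$. Separating the solutions whose $U$-component is divisible by $3$ gives $\delta_3\le1+2\cdot3^{-3}+6\cdot3^{-6}$. So the product over $p\ne2,7$ is less than $1.1$, and
\[
\mu\le1.1\,c_n\,\sigma(L)\,d^{-1/2}\,3^{n/2-1}\,7^{-(n+1)/2}.
\]
For $n=7,8,9,10$ we have $\sigma(L)d^{-1/2}\le8.21$, $9.9$, $16.1$, $33.1$. (For $n=8$ we use that the shape $[\ev8,\ev0]$ requires $\det L\equiv1$ mod $4$, hence $d\ge3$.) This gives $\mu<0.97$, $0.76$, $0.74$, $0.85$, and $\mu<0.57$ if $n=7$ and $d>1$. In every case $\lambda+\mu<1$.
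\end{proof}

\begin{prop}\label{p5}
If $L$ is square free and totally-reflective with $n\ge10$, then $5\nmid\det L$.
\end{prop}
\begin{proof}
Suppose $k=k_5\ge1$. No prime larger than $5$ divides $\det L$. We treat the two cases of Lemma \ref{down}(b), with $a\ge b$.

(i) Here $n=8$ and $C<170$. For $k=4$ the average number of roots is less than $15$, whereas a reflective lattice has at least $2n$ roots. In Lemma \ref{long} we have $m\le1$, since two components $\sA_4$ would make both constituents even. For $k=1,2,3$ the average number of $5$-long roots is less than $1.3$, $1.7$, $3.7$. Hence $k=1$, and after dualizing at $3$ if necessary, the genus contains some $\sA_4\perp K$ with $K$ odd and $5\nmid\det K$. It then also contains $M=\ZZ^3\perp\la5\perp K$.

Lemma \ref{nb} gives a contradiction once we find $z\in K\setminus2K$ with $4\mid(z,z)$, such that $z$ is not characteristic or $(z,z)\equiv4$ mod $8$. It is enough to find $z$ in $K_2$.
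\begin{itemize}
\item If $b\ge2$, take a primitive vector of even norm in $U_1$.
\item If $b=1$, then $K_2=\la{u_1,u_2,u_3,2u_4}$. Take $(1,1,0,0)$ or $(1,1,0,1)$.
\item If $b=0$, then $K_2=\la{u_1,\dots,u_4}$. If, say, $u_1\not\equiv u_2$ mod $4$, take $(1,1,0,0)$. If all $u_i$ agree mod $4$, then $\det K$ is an even power of $3$, and $(1,1,1,1)$ has norm $4$ mod $8$.
\end{itemize}

(ii) Here $10\le n\le13$. Suppose $k\ge4$. For $n\ge11$ we get $g_5<0.0441$, and fewer than $2n$ roots on average. For $n=10$ we have $\det L\equiv3$ mod $4$, so $3\mid\det L$, and the average is less than $451\cdot0.87\cdot0.0487<20$. Thus $k\le3$.

Let $\mathcal G$ be the genus obtained from that of $L$ by making $U_0$ odd. Over $\ZZ_2$ this replaces a hyperbolic plane by $\la{1,-1}$. So every $M\in\mathcal G$ has a characteristic vector $y$ with $8\mid(y,y)$, and all of $y+2M$ has these properties. It suffices to find $M\in\mathcal G$ to which Lemma \ref{nb} applies with such a $y$.

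By Lemma \ref{inv}(c), $q\ne5^{-1}$. If $q=3^{+1}5^{-1}$, take $M=\ZZ^m\la3\left(\begin{smallmatrix}2&1\\1&3\end{smallmatrix}\right)\la2^b$, where $m\ge7$. Otherwise $q$ contains the symbol of $\la c$ for $c=5$ or $c=15$. By Lemma \ref{inv}(b) we can then write $M=\ZZ^3\perp\la c\perp K$ with $K$ odd, $6\le\dim K\le9$ and $k_5(K)\le2$. If $c\mid\det K$, apply Lemma \ref{avg}(a) to the dual of $K$ at the primes dividing $2c$. It shows that the average number of vectors generating a summand $\la c$ is at most $17.37\cdot1.32\cdot\frac6{125}<2$. So in any case we may choose $K$ without such a summand. As $K$ is odd, every characteristic vector of $M$ has norm larger than $3+c\ge8$.
\end{proof}

\section{Completing the classification}

\subsection{Existence}
The following is Venkov's argument for Niemeier lattices, as adapted to prime level in \cite{sv94}; see also \cite{bor00}.

\begin{lem}\label{level}
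Let $p\in\{2,3\}$ and $n=48/(p+1)$. Let $L$ and $L'=L^\#(p)$ be even, with $\det L=p^k$. If $L$ has a root, it is reflective. If $k<n/2$, it has a root.
\end{lem}
\begin{proof}
Let $P$ be harmonic of degree $\nu\in\{0,2\}$, and realize $L'$ as $\sqrt p\,L^\#$. Put $F=\theta_{L,P}(\tau)/(\eta(\tau)\eta(p\tau))^{n/2}$, and define $F'$ likewise. Since $k$ is even, these are weakly holomorphic forms of weight $\nu$ for $\Gamma_0(p)$. Theta inversion gives
\[
F(-1/p\tau)=\kappa\,(\sqrt p\,\tau)^\nu F'(\tau),\qquad\kappa=p^{n/4-k/2}.
\]
Let $S,S'$ be the sets of norm $2$ vectors of $L,L'$; they correspond to the roots of $L$. For $\nu=2$, the residue theorem for $F\,d\tau$ on $X_0(p)$ yields $\sum_SP+\kappa\sum_{S'}P=0$. If $v\ne0$ is orthogonal to all roots, then $P(x)=(x,x)(v,v)-n(x,v)^2$ gives $|S|+\kappa|S'|=0$.

For $P=1$, apply the residue theorem to $F(\tau)(pE_2(p\tau)-E_2(\tau))\,d\tau$, with $E_2$ the Eisenstein series. We get $|S|+h=\kappa(|S'|+h)$, where $h=\frac n2+\frac{24}{p-1}$. So $S\ne\emptyset$ if $\kappa>1$.
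\end{proof}

\begin{prop}\label{exist}
The genera in section $6$ are totally-reflective, and all cases of Theorem \ref{A} occur.
\end{prop}
\begin{proof}
Every Niemeier lattice with a root is reflective. By Lemma \ref{face}, $\sE_8^2\sD_4$ and $\sE_8^2\sA_2$ are totally-reflective. By (S3), so is $\sE_8\sD_4\sA_2$. By (S2), so are $\ZZ^{18}$, $\sE_8^2\sA_1^2$, $\ZZ^{10}\sA_2$ and $\sE_8\sA_2\sA_1^2$, and hence their summands.

Lemma \ref{level} covers $\sE_6^2$, $\sE_6\sA_2^3$ and $[\ev{16-b},\ev b;1]$ for $b\ne8$. Step (S2) applies for $b=8$ as well, since its proof only uses lattices containing $\sB_2$. So all $[a,\ev b;1]$ of dimension $14$ are totally-reflective. From them, (S2) gives the genera $[a,b;1]$ of dimension $12$ with $b$ even. Their summands supply the remaining entries, except $\ZZ^{12}\la2$, its summand $\ZZ^{11}\la2$, $\sE_8\sE_7$ and $\sE_6\sA_5$.

The lattices in the genera of $\ZZ^{12}\la2$, $\sE_8\sE_7$ and $\sE_6\sA_5$ are complements of a norm $2$ root in reflective lattices from the genera of $\ZZ^{14}$, $\sE_8^2$ and $\sE_6^2$. The first two genera are listed in \cite[Ch.~16]{cs99}. The third consists of the complements of $\sE_6^2$ in the Niemeier lattices $\sE_6^4$, $\sE_8^3$ and $\sD_{10}\sE_7^2$. So the root lies in a component $\sB_j$, $\sD_{2j}$, $\sE_j$ or $\mathsf G_2$. In each of these, the roots orthogonal to a given root span a hyperplane. Thus the complements are reflective.

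We turn to Theorem \ref{A}. For $p=2,3$ take $\sD_n$ ($n\le18$), $\ZZ^{n-2}\sA_2$ ($n\le12$), $\sE_8^2\sD_4$, $\sE_8\sD_4\sA_2$ and $\sE_8^2\sA_2$. The genus of $\ZZ^{11}$ consists of $\ZZ^{11}$ and $\sE_8\ZZ^3$. The complements of $\sA_4$ in these are $\ZZ^6\la5$ and $\ZZ^3\sA_4$, and those of $\sA_6$ are $\ZZ^4\la7$ and $\ZZ^3\left(\begin{smallmatrix}2&1\\1&4\end{smallmatrix}\right)$. So $\ZZ^6\la5$ and $\ZZ^4\la7$ are totally-reflective.

By the mass formula \cite{cs88}, $\sA_6$ has mass $1/10080$, hence class number one, and $\sE_8\la{10}$ has mass $\frac12(5^4+1)/|O(\sE_8\sA_1)|$. Let $X$ be the overlattice of index $2$ of $\sE_7\la{10}$, of determinant $5$. The reflective lattices $\sE_8\la{10}$, $X\perp\sA_1$ and $\sA_9$ exhaust this mass, since $1+120+192=313$. So $\sE_8\la{10}$ and $X$ are totally-reflective.
\end{proof}

\subsection{The square free case}
We need a supply of excluded genera. The Leech lattice, the Barnes--Wall lattice and the Coxeter--Todd lattice $K_{12}$ have no roots.

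Next we apply Lemma \ref{nb} with $c=3$, as shown in Table 1. The vector $z$ has one component in each summand of $K$. This is a minimal vector for $\la2$, $\la6$, $\sA_2$, $\sA_2(2)$, and it is $2[3]$ for $\sA_5$. We also use three glued lattices:
\begin{itemize}
\item $K'=\sA_3\sA_3(3)$ with glue $[1,1]$, where $z$ is a root of $\sA_3(3)$;
\item $K''=\sA_5\la6$ with glue $[3,\frac12]$, where $z$ generates $\la6$;
\item $K'''=\sA_5(3)$ with glue $[2]$, where $z=2[1]$.
\end{itemize}
In each case $z$ is shortest in $z+2K$. If $(y,y)=16$, then $y$ is characteristic.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\[
\begin{array}{c|c|l|l|l}
(y,y)&m&K&\text{shape}&q\\ \hline
12&9-2j&\la2^j,\ j=0,1,2,3&[10,\ev0],[8,1],[6,2],[4,3]&3^{+1}\\
&9-2j&\sA_2^j,\ j=1,2,3&[10,\ev0]&3^{-2},3^{+3},3^{-4}\\
&3&K'&[10,\ev0]&3^{+4}\\
&3&\la6&[4,1]&3^{-2}\\
&3&\sA_5&[8,1]&3^{+2}\\
&3&\sA_2(2)\la2&[4,3]&3^{+2}\\
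&5&\sA_2(2)&[6,\ev2]&3^{+2}\\ \hline
16&13-2j&\la2^j,\ j=0,1&[\ev{14},\ev0],[\ev{12},1]&3^{+1}\\
&7&\la6&[\ev8,1]&3^{-2}\\
&9&\sA_2(2)&[\ev{10},\ev2]&3^{+2}\\
&5&\sA_5\la2&[\ev{10},2]&3^{+2}\\
&7&\sA_5&[\ev{12},1]&3^{+2}\\
&7&K''&[\ev{14},\ev0]&3^{-3}\\
&3&K'''&[\ev8,1]&3^{-5}
\end{array}
\]
\caption{Non reflective neighbours}
\end{table}

Each lattice $N$ in Table 2 is generated by the given orthogonal sum and glue vectors. An integer entry $i$ stands for the weight $[i]$ of the (possibly scaled) root lattice, and a fraction for that multiple of the generator of a rank one summand. Let $v$ generate the last summand, and let $\mu$ be the least norm of a vector of $N^\#$ not orthogonal to $v$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\[
\begin{array}{l|l|l|c}
\text{genus}&\text{sublattice}&\text{glue}&\mu\\ \hline
{}[13,1;1]&\sA_{13}\la7&[4,\frac17]&3/2\\
{}[11,2;1]&\sA_{11}\la4\la3&[2,\frac12,\frac13]&3/2\\
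{}[9,3;1]&\sA_9\sA_2(2)\la{15}&[2,1,\frac1{15}]&3/2\\
{}[5,7;1]&\sA_3\la2^3\sA_5(2)\la{12}&[1,\frac12,\frac12,\frac12,0,\frac14],\ [0,0,0,0,1,\frac13]&3/2\\
{}[\ev{12},3;1]&\sA_{13}\la4\la{28}&[4,\frac12,\frac1{14}]&3/2\\
{}[\ev{14},2;1]&\sA_{15}\la{16}&[2,\frac38]&3/2\\
{}[19,\ev0;1]&\sE_6^3\la3&[1,1,1,0],\ [0,1,2,\frac13]&3\\ \hline
{}[13,\ev0;3^{-1}]&\sE_6^2\la3&[1,1,\frac13]&5/3\\
{}[7,\ev2;3^{-1}]&\sE_6\sA_2(2)\la3&[1,1,\frac13]&2/3\\
{}[5,3;3^{-1}]&\sA_5\sA_2(2)\la3&[2,1,\frac13]&2/3\\
{}[9,1;3^{-1}]&\sA_9\la{15}&[4,\frac15]&7/6\\
{}[\ev8,3;3^{-1}]&\sA_9\la4\la{60}&[4,\frac12,\frac1{10}]&2/3\\ \hline
{}[\ev{10},1;3^{-4}]&\sA_2^5\la6&[1,1,1,1,1,\frac13]&5/6\\
{}[\ev{12},1;3^{-3}]&\sE_6\sA_2^3\la6&[1,1,1,1,\frac13]&5/6
\end{array}
\]
\caption{Further non reflective lattices}
\end{table}

The minimal norm in the class $[i]$ is $i(j+1-i)/(j+1)$ for $\sA_j$, and $4/3$ for $\sE_6$. From this one reads off $\mu$ and the following facts about vectors not orthogonal to $v$. Those in $N$ have norm at least $3$. Those in $N^\#$ have norm $\mu$ or norm larger than $1$, and those of norm $2/3$ have order $6$ modulo $N$.

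Now a root $r$ of norm at least $3$, with $(r,N)=s\ZZ$, gives a vector $r/s\in N^\#$ of order $s\ge2$ and norm $1/s$ or $2/s$. Hence all roots are orthogonal to $v$, and $N$ is not reflective.

\begin{proof}[Proof of Theorem \ref{B}(a)]
Let $n\ge11$. By section 3, only the prime $3$ can occur in $q$. Put $k=k_3$. By Proposition \ref{exist}, it remains to exclude every genus that is not in the list. Congruences for $n$ come from Lemma \ref{inv}(c).

\smallskip
\emph{Case $k=0$.} Let both constituents be odd. Up to $\D_2$, step (S1) leads from each unlisted shape to $[13,1]$, $[11,2]$, $[9,3]$ or $[5,7]$.

Consider $[a,\ev b]$ with $n\ge15$. For $b=0$ and $n\ge19$ we reach $[19,\ev0]$. For $a\ge3$ and $b\ge2$, step (S2) gives $[a-2,b]$. This is excluded unless $(a,b)=(3,12)$, and the dual of that genus is in Table 2. If $a\le2$, then $n\in\{15,17\}$ with $a=1$, or $n\in\{16,18\}$ with $a=2$, or $n\ge22$. For $n=16$ the dual is in Table 2. For $n\ge22$, applying (S3) to the dual leads to a case just treated.

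Consider $[\ev a,\ev b]$ with $a\ge b$, so that $4\mid n$. The shapes $[\ev8,\ev8]$ and $[\ev{24},\ev0]$ contain the Barnes--Wall and Leech lattices. For $n\ge20$ and $b\ge2$, step (S2) gives $[a,\ev{b-2}]$, which leaves only $[\ev{18},\ev2]$. For $b=0$ and $n\ge32$, use (S3).

\smallskip
\emph{Case $k=1$.} By $\D_2$ we may assume $q=3^{+1}$. The listed shapes then read $[\ev0,11]$, $[\ev0,12]$, $[1,\ev{10}]$, $[2,\ev{10}]$, $[\ev2,\ev{12}]$, $[\ev0,\ev{18}]$. The tables exclude
\begin{gather*}
[8,1],\ [6,2],\ [4,3],\ [3,5],\ [1,9],\\
[10,\ev0],\ [3,\ev8],\ [\ev0,13],\ [\ev2,7],\ [\ev{12},1],\ [\ev{14},\ev0].
\end{gather*}
By the first line and (S1), a totally-reflective $[a,b]$ of dimension at least $9$ has $a\le2$ and $b\le8$. In particular there is none with $n\ge11$.

Consider $[a,\ev b]$. For $b=0$ we reach $[10,\ev0]$. For $a\ge3$ and $b\ge2$, step (S2) leaves only $[3,\ev8]$ and $[4,\ev8]$, and both are excluded. If $a\le2$, the shape is listed or $n\ge16$. In the latter case apply (S3) to the dual.

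Consider $[\ev a,b]$. For $a=0$ and $n\ge13$ we reach $[\ev0,13]$. For $a\ge2$ and $b\ge3$, step (S2) leaves only $[\ev2,9]$ and $[\ev2,10]$, which lead to $[\ev2,7]$. For $b=1$, either $n=13$, or $n\ge15$ and (S3) applies. The case $b=2$ reduces to $b=0$ by (S4).

Consider $[\ev a,\ev b]$, so that $n\equiv2$ mod $4$. If $a,b\ge2$, passing to $[a,\ev{b-2}]$ leaves only $[\ev2,\ev{12}]$. If $b=0$, then $n=14$ or $n\ge22$. If $a=0$, then $n=18$ or $n\ge26$. The larger dimensions are excluded by (S3), applied to the lattice or its dual.

\smallskip
\emph{Case $k\ge2$.} Assume $a\ge b$. The condition $k\ge2$ survives all the steps (S1)--(S4) used below.

(1) \emph{Two odd constituents, already for $n\ge9$.} If $q\ne3^{+2}$, the genus splits off $[4,1;3^{-2}]$, since the complementary genus exists by Lemma \ref{inv}(b). If $q=3^{+2}$, we reach $[8,1]$, $[4,3]$, or $[7,2]=\la3\perp[6,2;3^{+1}]$. By (S2), this also excludes all shapes with $n\ge11$ that have an odd constituent of rank at least $3$ and a nonzero even one.

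(2) \emph{The shape $[n,\ev0]$.} We may assume $n=11$. Split off $\la3$ if $q\in\{3^{+2},3^{-3},3^{\pm5}\}$, and $\ZZ$ otherwise. The result is in Table 1.

(3) \emph{The shapes $[\ev a,\ev b]$ with $b\ge2$.} For $n\ge14$, step (S2) leads to (1) or (2). Let $n=12$, so that $k$ is even. The genus $[\ev{10},\ev2;3^{+2}]$ is in Table 1. Otherwise (S2) gives $[10,\ev0]$ with $q\in\{3^{-2},3^{\pm4}\}$, which is excluded, or it gives $[8,\ev2]$ or $[6,\ev4]$ with $k\in\{2,4\}$. If $q=3^{+2}$, these lead to $[6,\ev2]$ and $[4,3]$. If not, they lead to $[6,2]$ and $[4,4]$, which split off $[4,1;3^{-2}]$.

(4) \emph{The shapes $[\ev n,\ev0]$ and $[\ev{n-1},1]$.} For $n\ge15$, step (S3) leads to (1) or (3). In the remaining dimensions, $k$ determines $q$ by Lemma \ref{inv}(c). Table 1 gives non reflective lattices $N,N'$ of shape $[\ev8,1]$ with $k=2$ and, after $\D_3$, $k=4$.
\begin{itemize}
\item For $[\ev{10},1]$, the value $k=2$ is listed and $k=4$ is in Table 2. For $k=3,5$, add $\sA_2$ to $N,N'$.
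\item For $[\ev{12},\ev0]$, the values $k=2,4$ are listed, and $k=6$ is the genus of $K_{12}$.
\item For $[\ev{12},1]$, the values $k=2,3$ are in the tables. For $k=4,5,6$, add $\sA_2$ to the excluded genera of shape $[\ev{10},1]$.
\item For $[\ev{14},\ev0]$, $k$ is odd. The value $k=3$ is in Table 1, and for $k=7$ we take $K_{12}\sA_2$. For $k=5$, adjoin to it a vector $(x,[1])$ with $x\in K_{12}^\#$ of the minimal norm $4/3$. Vectors of norm $4/3$ in $x+K_{12}$ have mutual products at most $-2/3$, so there are at most three. All roots lie in the span of these vectors and $\sA_2$.
\end{itemize}

(5) \emph{The shape $[\ev{n-2},2]$.} By (S4), (2) and (4), we have $n=12$ and $q\in\{3^{+2},3^{-4}\}$. The first genus is in Table 1, and the second contains $N\perp\sA_2\la6$.
\end{proof}

\subsection{Beyond the square free case}

\begin{proof}[Proof of Theorem \ref{A}]
Existence is Proposition \ref{exist}. Watson transformations make any lattice square free, so Theorem \ref{B}(a) rules out $n=19$ and $n\ge21$. Let $L$ be primitive and totally-reflective, and let $p\mid\det L$ be odd. Make $L$ square free at all other primes, and apply $\E_p$ as long as $p$ stays in the determinant. The result is reduced. By section 3 and Theorem \ref{B}(a), it remains to exclude $p=3$, $e_3=2$, $n\ge13$.

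Applying section 3 to $\E_3(L)$ shows that no other odd prime divides $\det L$. Use Lemma \ref{down}(b), or (S3) and (S2) for the shape $[\ev{12},1]$. We arrive at $n\in\{7,8\}$, with $\E_3(L)$ in the genus of $M=\ZZ^a\la2^b$, $a\ge b$. The genus of $L$ contains the preimage in $M$ of $X^\perp$, for every nondegenerate $X\subseteq M/3M$ of dimension $k_3$ and a prescribed discriminant.

The reflections of this preimage are those reflections of $M$ whose root lies in $X$ or $X^\perp$ modulo $3$. A spanning set of roots of $M$ generates a sublattice of $2$-power index. So $X$ must be spanned by roots, and these have at most two nonzero coordinates. But both nonzero norms are attained by vectors $w\in M/3M$ with $3$, $4$ or $5$ nonzero coordinates. Since $k_3-1\le n-5$, we can span $X$ by such a $w$ and $k_3-1$ basis vectors outside its support. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(b)]
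Let $L$ be primitive and totally-reflective with $n\ge15$. Watson transformations and partial duals give a lattice $M$ from the list with $O(L_p)\subseteq O(M_p)$ for all $p$. By (S4) we may replace the genus of $\sE_8^2\sA_1^2$ by that of $\ZZ^{18}$.

\emph{Suppose first that $M$ is even unimodular}, so $n=16$, and that $L\ne M$. By Theorem \ref{A}, $\det L$ is a power of $2$. The lattice before the last Watson step corresponds to a proper splitting $M/2M=X\perp X^\perp$ with $\dim X\le8$. Within its genus we may take $M=\sE_8^2$ and any subspace isometric to $X$. Write the first copy of $\sE_8/2\sE_8$ as $A\perp B$, the images of $\sA_2$ and $\sE_6$. Let $\varphi$ map $A$ isomorphically onto a plane of the second copy on which the bilinear form vanishes. Let $Y$ be a nondegenerate $4$-space of that copy orthogonal to $\varphi(A)$. The graph of $\varphi$ is a nondegenerate plane, and it can be given either type. So we can take $X$ to be the sum of this graph and a subspace of $B\perp Y$. Then every root of the first $\sE_8$ that lies in $X$ or $X^\perp$ belongs to $\sE_6$. This lattice is not reflective, a contradiction.

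\emph{In all other cases}, some lattice in the genus of $M$ has a component of type $\sA_j$ with roots of norm $2$. We may take:
\begin{itemize}
\item the unimodular lattice $\sA_{15}^+\perp\ZZ^{n-15}$;
\item the complement of a root in $\sD_{16}^+$, with root system $\sD_{14}\sA_1$;
\item the complement of $\sE_7$ or $\sE_6$ in the Niemeier lattice $\sA_{17}\sE_7$, and of $\sD_8$ or $\sD_4$ in the Niemeier lattice $\sA_{15}\sD_9$;
\item for $[\ev{12},\ev4]$, the complement of $\sD_4^2$ in the Niemeier lattice $\sA_{11}\sD_7\sE_6$;
\item for $[\ev{10},\ev6]$, the lattice $\sA_9\sA_4(2)\la2^3$ with glue $[2,2,0,0,0]$, $[5,0,\frac12,\frac12,\frac12]$.
\end{itemize}
In the last two, the complement of the norm $2$ roots is $\sA_2(2)$ and $\sA_4(2)$ respectively. Being reflective, they also have a component of type $\sA$ with roots of norm $4$.

We may assume that $M$ is this lattice. No proper root subsystem of $\sA_j$ has full rank. Replacing $L_p$ by $gL_p$, $g\in O(M_p)$, gives a reflective lattice whose reflections preserve $M$. Therefore
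\begin{equation}\label{conj}
s_{gr}\in O(L_p)\quad\text{for all }g\in O(M_p)\text{ and all }r\text{ in a component of type }\sA.
\end{equation}

Let $R$ be the even sublattice of $M_p$, so $R=M_p$ for odd $p$. Let $\Omega$ be the set of norm $2$ vectors $r\in R$ with $(r,R)=\ZZ_p$. It contains the norm $2$ roots of the chosen component, and it is a single $O(M_p)$-orbit. For odd $p$ this is Witt's theorem. For $p=2$, each $r\in\Omega$ lies in a plane $\sA_2\otimes\ZZ_2$, whose norm $2$ vectors are all conjugate and whose complement is determined by its shape and space. The nondegenerate part of $R/pR$ has dimension at least $10$. Hence $\Omega$ spans $R$, and any two of its elements have unit products with a third.

For $x\in L_p$ and $r\in\Omega$, \eqref{conj} gives $(x,r)r\in L_p$. It follows that $L_p\cap\QQ_pr=p^i\ZZ_pr$ with $i$ independent of $r$. After multiplying by a scalar,
\[
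R\subseteq L_p\subseteq R^\#.
\]
For odd $p$ the index $[R^\#:R]$ is $1$ or $3$, so $L$ is square free at $p$. For $p=2$, the intermediate lattices that are not square free up to scaling are as follows.
\begin{itemize}
\item For $M$ odd and $n=15,17$: the lattices $\sD_n$ and $\sD_n^\#$. They are totally-reflective since $\ZZ^n$ is.
\item For $M$ odd and $n=18$: the two half-spin lattices. Apply \eqref{conj} to the unimodular lattice $(\sA_{11}\sE_6)^+\perp\ZZ$. The reflection in its unit vector exchanges them, so they do not occur.
\item For $[\ev{12},\ev4]$ and $[\ev{10},\ev6]$: certain proper subspaces $L_2/R$ of the split quadratic space $R^\#/R$ over $\mathbb F_2$. By \eqref{conj} for the norm $4$ roots, $L_2/R$ contains every nonsingular vector that is not orthogonal to it. In dimension $6$ no proper nonzero subspace does. In dimension $4$ the nonsingular vectors fill two orthogonal planes, and $L_2/R$ must be one of them.
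\end{itemize}
Both planes give the genus of $\sE_8\sD_4\sD_4^\#$, which is similar to $\sD_4\sD_4(2)\sE_8(2)$. Conversely, a reflection of a lattice in $[\ev{12},\ev4;1]$ acts on the discriminant group trivially or as the transvection in a nonsingular vector. So it preserves both planes, and this genus is totally-reflective.

Finally, the entries of the list with $n\ge15$ and their partial duals give $21$ primitive genera.
\end{proof}

\section{Reflective Lorentzian lattices}

An integral lattice $E$ of signature $(n+1,1)$ is \emph{reflective} if its reflections generate a subgroup of finite index in $O(E)$. Vinberg's lemma (\cite{vin72}, cf.\ \cite{sw92}) states that then $z^\perp/\ZZ z$ is reflective for every primitive isotropic $z\in E$.

\begin{thm}\label{lor}
Let $E$ be a primitive, reflective lattice of signature $(n+1,1)$ with $n\ge5$, and let $p\mid\det E$. Then $(p,n)$ appears in the table of Theorem \ref{A}. In particular $p\le7$.
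\end{thm}
\begin{proof}
Watson transformations and partial duals preserve reflectivity. As in the proof of Theorem \ref{A}, we may assume that $E$ is reduced, and that $0<k_p\le(n+2)/2$ if $p$ is odd. At every prime some Jordan constituent has rank at least $4$. So the local spinor norms contain all units, and $E$ has class number one \cite[\S\S102, 104]{oma}.

By Meyer's theorem $E$ is isotropic. If $p$ is odd, the unimodular constituent of $E_p$ is isotropic as well, and by weak approximation we can choose a primitive isotropic $z$ with $(z,E_p)=\ZZ_p$. Then $K=z^\perp/\ZZ z$ has two nonzero Jordan constituents at $p$. If $p=2$, take any primitive isotropic $z$.

Identify $K\otimes\QQ$ with the complement of a rational hyperbolic plane through $z$. An adelic isometry $g$ of this space extends by the identity, and $gE\cong E$. By Vinberg's lemma, $gK$ is reflective. So $K$ is totally-reflective, and Theorem \ref{A} applies to its primitive rescaling. For $p=2$ we only need that $K$ exists, which forces $n\le18$ or $n=20$.
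\end{proof}

The lists in \cite{ks} for signature $(m,1)$, $m\ge6$, are stated there to be complete provided no prime larger than $19$ occurs. Theorem \ref{lor} removes this proviso. We have not repeated their computation.

\section{Totally-reflective genera of dimension at least 11}

The table gives the square free genera up to scaling and partial duals. Those with $q=1$ are given by their shape, and the others by a representative.

\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l|c}
n&q=1&3\mid\det&\text{number}\\ \hline
11&[11-b,b],\ 1\le b\le5&\ZZ^9\sA_2,\ \sE_8\sA_2\sA_1,&13\\
&[11-b,\ev b],\ b=0,2,\dots,8&\sE_6\sA_5&\\ \hline
12&[12-b,b],\ b=1,2,4,6&\ZZ^{10}\sA_2,\ \sE_8\sA_2\sA_1^2,&16\\
&[12-b,\ev b],\ b=0,2,\dots,8&\sE_6^2,\ \sE_6\sA_2^3&\\
&[\ev{12-b},\ev b],\ b=2,4,6&&\\ \hline
13&[12,1];\quad[13-b,\ev b],\ b=0,2,\dots,10&&7\\ \hline
14&[14-b,\ev b],\ b=0,2,\dots,12&\sE_8\sD_4\sA_2&8\\ \hline
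15&[15,\ev0],\ [\ev{14},1]&&2\\ \hline
16&[16,\ev0];\quad[\ev{16-b},\ev b],\ b=0,2,4,6&&5\\ \hline
17&[17,\ev0],\ [\ev{16},1]&&2\\ \hline
18&[18,\ev0],\ [\ev{16},2]&\sE_8^2\sA_2&3\\ \hline
20&[\ev{18},\ev2]&&1
\end{array}
\]

Counting all primitive genera, square free or not, there are $5$, $9$, $5$, $5$ and $2$ in dimension $15$, $16$, $17$, $18$ and $20$.

\end{document}
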